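\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The non-autonomous Chafee--Infante problem]
{The dynamics of the non-autonomous Chafee--Infante problem: A short proof by odd reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35K58 (35B05, 35B41, 37L30)}
\keywords{Non-autonomous Chafee--Infante problem, zero number, pullback attractor, Morse decomposition}

\begin{abstract}
We give a short proof of the description, due to Broche, Carvalho and Valero, of the dynamics of $u_t=u_{xx}+\lambda u-\beta(t)u^3$ with Dirichlet conditions. Bounded solutions approach zero or a non-autonomous equilibrium in each direction of time, the skew-product attractor has a gradient structure, and zero is connected to every non-autonomous equilibrium. The proof rests on the zero number of $u(t,a+x)+u(t,a-x)$, which drops whenever a zero of $u$ passes through $a$. It treats both directions of time at once, and it also covers the values $\lambda=n^2$ and measurable coefficients $\beta$.
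\end{abstract}

\maketitle

\section{Introduction}

We study the problem
\begin{equation}\label{P}
\begin{split}
&u_t=u_{xx}+\lambda u-\beta(t)u^3,\quad t>s,\ x\in(0,\pi),\\
&u(t,0)=u(t,\pi)=0,\qquad u(s,\cdot)=u_0\in H^1_0(0,\pi).
\end{split}
\end{equation}
Here $\lambda>0$, the integer $N\geq0$ is defined by $N^2<\lambda\leq(N+1)^2$, and $\beta$ belongs to
\[
\B=\{\gamma\in L^\infty(\R):\beta_1\leq\gamma\leq\beta_2\},\qquad 0<\beta_1\leq\beta_2.
\]
With the weak$^*$ topology $\B$ is compact and metrizable, and the shifts $\theta_s\gamma=\gamma(\cdot+s)$ act continuously on it.

Problem \eqref{P} has a unique solution $u(t)=T_\beta(t,s)u_0$, $t\geq s$. A solution defined for all $t\in\R$ is called \emph{global}. The pullback attractor of $T_\beta$ is the family
\[
\mathscr{A}_\beta(t)=\{u(t): u\text{ is a bounded global solution}\},\qquad t\in\R
\]
(see \cite{Henry,CLRbook}), so describing it amounts to describing these solutions.

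For constant $\beta$ this goes back to Chafee and Infante \cite{CI}. The equilibria are $0$ and $\pm\phi_{j,\beta}$, $1\leq j\leq N$, where $\phi_{j,\beta}$ has the sign of $\sin jx$. The energy is a Lyapunov function, and every other bounded global solution joins two different equilibria.

When $\beta$ depends on time the energy need not decrease. Rodr\'iguez-Bernal and Vidal-L\'opez \cite{RV} proved that there is a unique non-degenerate positive global solution when $\lambda>1$. Carvalho, Langa and Robinson \cite{CLR} obtained global solutions $\xi_{j,\beta}^\pm$, $1\leq j\leq N$, the \emph{non-autonomous equilibria}, which replace $\pm\phi_{j,\beta}$. Their role in the dynamics is expressed through the limits of $\beta$.

\begin{definition}
For $\tau\in\{-\infty,+\infty\}$, let $\mathcal{S}^\tau(\beta)$ be the set of limits in $\B$ of sequences $\theta_{t_n}\beta$ with $t_n\to\tau$.
\end{definition}

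For uniformly continuous $\beta$ these limits are locally uniform, and we recover the sets $\mathcal{S}^\pm(\beta)$ of Broche, Carvalho and Valero \cite{BCV}. For such $\beta$ and $N^2<\lambda<(N+1)^2$, the description of the dynamics given in \cite{BCV} is the following.
\begin{itemize}
\item The $\omega$-limit set of a solution is $\{0\}$ or lies, for a single $j$ and a single sign, in $\{\xi^\pm_{j,\gamma}(t):\gamma\in\mathcal{S}^{+\infty}(\beta),\ t\in\R\}$. The same holds for the $\alpha$-limit set of a bounded global solution, with $\mathcal{S}^{-\infty}(\beta)$ \cite[Theorems 16, 17, 21, 23, 25 and Lemma 26]{BCV}.
\item There are no homoclinic solutions, and the equilibria give a Morse decomposition of the skew-product attractor \cite[Section 4, Lemma 28 and Section 7]{BCV}.
\item Zero is connected to each $\xi_{j,\beta}^\pm$ \cite[Theorem 29]{BCV}.
\end{itemize}
We prove these statements for all $\lambda>0$ and $\beta\in\B$. The first is Theorem \ref{limits}, the second is Theorem \ref{order} with Corollary \ref{morse}, and the third is Theorem \ref{zero}.

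The proof in \cite{BCV} follows Chen and Matano \cite{CM} in using the zero number of $u(t,2a-x)-u(t,x)$, which controls the \emph{critical points} of $u$. This gives the shape of the limit profiles, but allows a limit set to contain both zero and other functions. Excluding that takes approximation and exit-time arguments on subintervals, once for each direction of time. The proof also relies on \cite{RV}, on Henry's asymptotic expansions \cite{Henry2} and on invariant manifolds.

We use instead the function $u(t,a+x)+u(t,a-x)$, which controls the \emph{zeros} of $u$ and shows that they converge. The solution then keeps its sign on fixed intervals, where a sine function serves as a lower barrier. Henry's expansions are replaced by a differential inequality for the $L^2$ masses of the nodal intervals. Besides the maximum principle and standard parabolic theory, the only result we quote in these proofs is the zero number theorem.

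Several ideas are borrowed. Lemma \ref{reflection} is the odd counterpart of the argument of \cite{CM} for the convergence of critical points, in the form given by Pauthier and Pol\'a\v{c}ik \cite[Proposition 3.2]{PP}. The passage to limits in Lemma \ref{stable} also comes from \cite{CM}, and the rescaling there is a standard device. Comparing zero numbers of a reflection at $-\infty$ and $+\infty$ to exclude homoclinic solutions is the idea of \cite[Lemma 27]{BCV}. Theorem \ref{equilibria} is essentially known from \cite{RV,CLR}; we include a direct proof.

Section \ref{basic} fixes the tools and constructs the equilibria. Section \ref{sec:limits} identifies the limit sets, Section \ref{sec:structure} orders them, and Section \ref{sec:zero} produces the connections from zero. Section \ref{sec:final} draws the conclusion for the skew-product semiflow.

\section{Basic facts}\label{basic}

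\subsection{Properties of solutions}

We extend each solution of \eqref{P} to an odd $2\pi$-periodic function of $x$, which solves the same equation on the line. Solutions are strong, that is, locally in $W^{2,1}_q$ for all $q<\infty$; see \cite{Lieberman} for the estimates and maximum principles in this class. \emph{Bounded} refers to the supremum norm. If $u$ and $v$ are bounded periodic solutions of the equation, then $u$, $u_x$ and $u-v$ solve linear problems
\begin{equation}\label{L}
w_t=w_{xx}+c(t,x)w,\qquad w(t,x+2\pi)=w(t,x),\qquad c\in L^\infty.
\end{equation}
The letter $\tau$ always stands for $-\infty$ or $+\infty$, and \emph{near $\tau$} means for all $t$ in some half-line that ends at $\tau$.

\begin{description}
\item[(a) Symmetry] The equation is invariant under $u\mapsto-u$ and under translations and reflections in $x$. By uniqueness, a solution that starts odd or even about a point stays so.

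\item[(b) Comparison] Comparison with $y'=\lambda y-\beta_1y^3$ shows that solutions are bounded forwards in time and that the bound $|u|\leq M:=\sqrt{\lambda/\beta_1}$ is preserved. For an interval $[a,b]$ with $b-a>\pi/\sqrt\lambda$, put
\[
\mu=\lambda-\frac{\pi^2}{(b-a)^2}>0,\qquad \psi(x)=\sin\frac{\pi(x-a)}{b-a}.
\]
If $\rho\geq0$ and $\rho'\leq\mu\rho-\beta_2\rho^3$, then $\rho(t)\psi(x)$ is a subsolution on $[a,b]$. In particular, for $0<\varepsilon\leq\sqrt{\mu/\beta_2}$,
\begin{equation}\label{barrier}
u(s)\geq\varepsilon\psi\text{ on }[a,b]\text{ persists as long as }u(t,a),\,u(t,b)\geq0.
\end{equation}

\item[(c) Compactness] Take a locally uniformly bounded sequence of solutions of \eqref{L}, with uniformly bounded coefficients, on time intervals that exhaust $\R$. By interior estimates a subsequence converges in $C^1([0,2\pi])$, locally uniformly in $t$. The limit solves \eqref{L} with a weak$^*$ limit of the coefficients.

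If $w$ is bounded near $\tau$, a \emph{limit of $w$ at $\tau$} is a limit in this sense of $w(\cdot+t_n)$ with $t_n\to\tau$. For a solution $u$ of \eqref{P} we may also assume $\theta_{t_n}\beta\to\gamma\in\mathcal{S}^\tau(\beta)$, and the limit $p$ is then a bounded global solution with coefficient $\gamma$. The functions $p(0)$ form the $\omega$-limit set of $u$ if $\tau=+\infty$, and its $\alpha$-limit set if $\tau=-\infty$.

\item[(d) Zero number] Let $z(w(t))$ be the number of zeros of $w(t,\cdot)$ in $[0,2\pi)$. A zero is \emph{multiple} if $w_x$ also vanishes there, and \emph{simple} otherwise.
\end{description}

\begin{lemma}[Angenent \cite{Angenent}; see Chen \cite{Chen} for strong solutions]\label{sturm}
Let $w\not\equiv0$ solve \eqref{L} on an open time interval. Then $z(w(t))$ is finite and non-increasing. If $w(t_0)$ has a multiple zero, then $z(w(t_1))>z(w(t_2))$ whenever $t_1<t_0<t_2$.
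\end{lemma}

Thus multiple zeros occur only at isolated times, and not at all in an open time interval where $z$ is constant. Recall also that $z$ is constant in a $C^1$ neighbourhood of a function whose zeros are simple.

\begin{lemma}\label{stable}
Let $w\not\equiv0$ solve \eqref{L} and be bounded near $\tau$. Then, near $\tau$, the zeros of $w(t)$ are simple and $z(w(t))$ has a constant value $z_\tau(w)$. If $\bar w\not\equiv0$ is a limit of $w$ at $\tau$, then every $\bar w(t)$ has $z_\tau(w)$ zeros, all simple.
\end{lemma}

\begin{proof}
For the first claim it suffices to bound the monotone function $z(w(t))$ near $\tau$. This is immediate if $\tau=+\infty$. If $\tau=-\infty$, choose $t_n\leq-n$ with
\[
2\|w(t_n)\|_\infty\geq\sup_{t\leq-n}\|w(t)\|_\infty.
\]
The solutions $w(t+t_n)/\|w(t_n)\|_\infty$ are bounded by $2$ for $t\leq0$, hence by $2e^{\|c\|_\infty t}$ for $t\geq0$. A subsequence converges to a solution $v$ with $\|v(0)\|_\infty=1$. Pick $t$ such that $v(t)$ has simple zeros. Then $z(w(t+t_n))=z(v(t))$ for large $n$ in the subsequence, which gives the bound.

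For the second claim, $C^1$ convergence gives $z(\bar w(t))=z_\tau(w)$ whenever $\bar w(t)$ has simple zeros. These times are dense, so the monotone function $z(\bar w(t))$ is constant.
\end{proof}

\subsection{The construction of the non-autonomous equilibria}

\begin{theorem}\label{equilibria}
For $1\leq j\leq N$ there is exactly one bounded global solution $\xi=\xi_{j,\beta}$ such that
\begin{itemize}
\item[(E1)] $\xi(t,\cdot)$ is odd about every point of $\frac\pi j\Z$, for all $t$;
\item[(E2)] $\inf_{\R\times K}\xi>0$ for every compact $K\subset(0,\pi/j)$.
\end{itemize}
For each $t$, $\xi(t,x)$ is an odd, strictly increasing function of $\sin jx$, with $\xi_x>0$ for $|x|<\pi/(2j)$. Moreover $\xi_{j,\beta}(t)=\xi_{j,\theta_t\beta}(0)$, and $\beta\mapsto\xi_{j,\beta}(0)$ is continuous from $\B$ to $C^1([0,\pi])$.
\end{theorem}

\begin{proof}
Put $L=\pi/j$, $\mu=\lambda-j^2$ and $r=\sqrt{\mu/\beta_2}\leq M$.

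\emph{Existence.} Let $v_s$ be the solution with $v_s(s)=r\sin jx$. By (a) it is odd about the points of $L\Z$ and even about $\pm L/2$. By (b),
\begin{equation}\label{bounds}
r\sin jx\leq v_s\leq M\quad\text{on }[0,L].
\end{equation}
The derivative $\partial_xv_s$ vanishes at $\pm L/2$ and starts non-negative between these points, so it stays non-negative there. By (c), along a sequence $s\to-\infty$ the $v_s$ converge to a global solution $\xi$ with all these properties. It satisfies (E1) and (E2), and the strong maximum principle gives $\xi_x>0$ on $(-L/2,L/2)$. Together with the symmetries, this is the stated shape.

\emph{Uniqueness.} Let $p,q$ be bounded global solutions satisfying (E1) and (E2). On $\R\times(0,L)$ set
\[
\mathcal{L}w=w_t-w_{xx}-\lambda w+\beta(p^2+pq+q^2)w,\qquad h=q+\eta\bigl(1+\lambda x(L-x)\bigr),
\]
with $\eta>0$. Then $\mathcal{L}(p-q)=0$ and $\mathcal{L}q=\beta pq(p+q)$, so
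\[
\mathcal{L}h\geq\beta_1pq(p+q)+\eta\lambda\bigl(1-\lambda x(L-x)\bigr).
\]
Where $\lambda x(L-x)<1/2$, the right side is at least $\eta\lambda/2$. On the remaining compact subset of $(0,L)$ the first term has a positive lower bound by (E2), and it dominates the second if $\eta$ is small. Fix such an $\eta$. Since $h$ is bounded, $\mathcal{L}h\geq\delta h$ for some $\delta>0$, so $e^{-\delta t}h$ is a supersolution. As $h\geq\eta$ and $p-q$ vanishes at $0$ and $L$,
\[
|p-q|(t)\leq\eta^{-1}\|p-q\|_\infty\,e^{-\delta(t-s)}h(t),\qquad t\geq s.
\]
Letting $s\to-\infty$ gives $p=q$ on $[0,L]$, and hence everywhere by (E1).

Uniqueness gives the identity for shifts. If $\gamma_n\to\gamma$ in $\B$, the bounds \eqref{bounds} show that every subsequential limit of $\xi_{j,\gamma_n}$ satisfies (E1) and (E2), and so equals $\xi_{j,\gamma}$. With (c), this proves continuity.
\end{proof}

We write $\xi_{j,\beta}^\pm=\pm\xi_{j,\beta}$ and $\xi^\pm_{N+1,\beta}=0$, and omit $\beta$ when it is the coefficient of \eqref{P}.

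\begin{remark}\rm
These are the solutions used in \cite{BCV}. Indeed, on $[0,\pi/j]$ the function $\phi_{j,\beta_1}$ is a supersolution and $\phi_{j,\beta_2}=(\beta_1/\beta_2)^{1/2}\phi_{j,\beta_1}$ is a subsolution. So $T_\beta(t,s)\phi_{j,\beta_1}$ stays between them, and its limits as $s\to-\infty$ satisfy (E1) and (E2). Therefore
\[
\xi_j(t)=\lim_{s\to-\infty}T_\beta(t,s)\phi_{j,\beta_1},\qquad \phi_{j,\beta_2}\leq\xi_j(t)\leq\phi_{j,\beta_1}\ \text{ on }[0,\pi/j].
\]
In the notation of \cite{BCV}, $\xi_j^\pm(t)\in Y_j^\pm\cap\mathfrak{F}_j^\pm$.
\end{remark}

\section{The $\omega$-limit and $\alpha$-limit sets}\label{sec:limits}

Let $u\not\equiv0$ be a solution of \eqref{P} that is bounded near $\tau$. By Lemma \ref{stable}, near $\tau$ its zeros in $[0,\pi]$ are simple and form continuous curves
\[
0=x_0(t)<x_1(t)<\dots<x_m(t)=\pi,\qquad m=m_\tau(u):=z_\tau(u)/2.
\]
Let $\sigma\in\{+,-\}$ be the sign of $u$ on $(0,x_1(t))$ near $\tau$. This section is devoted to the following result.

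\begin{theorem}\label{limits}
As $t\to\tau$, one of the following holds:
\begin{itemize}
\item[(i)] $\|u(t)\|_{C^1}\to0$;
\item[(ii)] $m\leq N$ and $\|u(t)-\xi_m^\sigma(t)\|_{C^1}\to0$. The limits of $u$ at $\tau$ are then the solutions $\xi^\sigma_{m,\gamma}$ with $\gamma\in\mathcal{S}^\tau(\beta)$.
\end{itemize}
If $\tau=+\infty$ and $m\leq N$, then {\rm(ii)} holds.
\end{theorem}

Two lemmas prepare the proof. For $a\in\R$ define
\[
R_au(t,x)=u(t,a+x)+u(t,a-x).
\]
This is the difference of the solutions $u(t,a+x)$ and $-u(t,a-x)$, so it solves a problem \eqref{L}. It is even in $x$ and equals $2u(t,a)$ at $x=0$. Hence
\begin{equation}\label{key}
u(t,a)=0\quad\Longrightarrow\quad R_au(t)\text{ has a multiple zero at }x=0.
\end{equation}

\begin{lemma}\label{reflection}
For each $a$, either $u$ is odd about $a$ at all times, or $u(t,a)\neq0$ near $\tau$. Consequently each $x_i(t)$ has a limit $a_i$ as $t\to\tau$.
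\end{lemma}

\begin{proof}
If $R_au\equiv0$, then $u$ is odd about $a$. Otherwise $R_au$ has only simple zeros near $\tau$, by Lemma \ref{stable}, and \eqref{key} gives $u(t,a)\neq0$ there.

If $\liminf x_i<a<\limsup x_i$, then $x_i(t)=a$ at a sequence of times tending to $\tau$, so $u(\cdot,a)\equiv0$. This cannot hold for a whole interval of points $a$, since $z(u(t))$ is finite.
\end{proof}

\begin{lemma}\label{mass}
If $\tau=-\infty$, then $m\leq N$.
\end{lemma}

\begin{proof}
Near $-\infty$ put $J_i=(x_{i-1}(t),x_i(t))$, $E_i=\int_{J_i}u^2\,dx$ and $G=(E_1\cdots E_m)^{1/m}>0$. Locally in time, $E_i$ is the integral of $(u^+)^2$ or $(u^-)^2$ over a fixed interval slightly larger than $J_i$, so we may differentiate it. The Poincar\'e and Cauchy--Schwarz inequalities give
\[
\frac12E_i'=\int_{J_i}\bigl(\lambda u^2-u_x^2-\beta u^4\bigr)\,dx\leq\Bigl(\lambda-\frac{\pi^2}{|J_i|^2}-\frac{\beta_1}{\pi}E_i\Bigr)E_i.
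\]
Divide by $E_i$ and average over $i$. The lengths $|J_i|$ have mean $\pi/m$, so by convexity the mean of $\pi^2/|J_i|^2$ is at least $m^2$. The mean of the $E_i$ is at least $G$. Thus
\[
\frac{G'}{2G}\leq\lambda-m^2-\frac{\beta_1}{\pi}G.
\]
If $m>N$, then $m^2\geq\lambda$ and $(1/G)'\geq2\beta_1/\pi$. No positive function satisfies this near $-\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits}]
Replacing $u$ by $-u$ if necessary, assume $\sigma=+$. If every limit of $u$ at $\tau$ vanishes, then (i) holds by (c). Suppose that $p=\lim u(\cdot+t_n)$ is a nonzero limit.

By Lemma \ref{stable}, each $p(t)$ has $m+1$ zeros in $[0,\pi]$, all simple. Each of them is a limit of zeros of $u(t+t_n)$. So the points $a_0,\dots,a_m$ are distinct, and they are the zeros of $p(t)$ for every $t$. Lemma \ref{reflection}, applied to $p$, shows that $p$ is odd about each $a_i$. For $0<i<m$ the reflection about $a_i$ must then exchange $a_{i-1}$ and $a_{i+1}$. Hence $a_i=i\pi/m$, and $p$ satisfies (E1) with $j=m$. Lemma \ref{mass}, applied to $p$, gives $m\leq N$.

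Take any $[a,b]\subset(0,\pi/m)$ with $b-a>\pi/\sqrt\lambda$. Since $x_1(t)\to\pi/m$, we have $u>0$ on $[a,b]$ near $\tau$. So $p(0)$ is non-negative on $[a,b]$, and it has no zeros there. Therefore $u(t_n)\geq\varepsilon\psi$ on $[a,b]$ for a fixed small $\varepsilon>0$ and all large $n$. Now apply \eqref{barrier}, from one such $t_n$ if $\tau=+\infty$ and from all of them if $\tau=-\infty$. In both cases
\[
u(t)\geq\varepsilon\psi\ \text{ on }[a,b]\text{ near }\tau.
\]

Every compact subset of $(0,\pi/m)$ lies in the interior of such an $[a,b]$. Hence \emph{every} limit $q$ of $u$ at $\tau$ satisfies (E2). In particular $q\not\equiv0$, so $q$ satisfies (E1), as $p$ does. By Theorem \ref{equilibria}, $q=\xi_{m,\gamma}$, where $\gamma$ is the corresponding limit of $\beta$. It follows that whenever $s_n\to\tau$ and $\theta_{s_n}\beta\to\gamma$, both $u(s_n)$ and $\xi_m(s_n)$ converge to $\xi_{m,\gamma}(0)$. Since $\B$ is compact, this proves (ii).

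Finally, let $\tau=+\infty$ and $m\leq N$. Some $(a_{i-1},a_i)$ has length at least $\pi/m>\pi/\sqrt\lambda$, so it contains an interval $[a,b]$ with $b-a>\pi/\sqrt\lambda$. Near $+\infty$ the solution has no zeros in $[a,b]$. Then \eqref{barrier}, applied to $u$ or $-u$, rules out (i).
\end{proof}

\section{The structure of the attractor for $N^2<\lambda\leq(N+1)^2$}\label{sec:structure}

By Theorem \ref{limits}, a bounded global solution $u$ is asymptotic to some $\xi_k^\pm$ as $t\to-\infty$ and to some $\xi_j^\pm$ as $t\to+\infty$. Here $1\leq j,k\leq N+1$, the index $N+1$ stands for zero, and the two signs may differ.

\begin{theorem}\label{order}
Either $j<k$, or $u$ is one of the solutions $0,\xi_1^\pm,\dots,\xi_N^\pm$.
\end{theorem}

\begin{proof}
Let $u\not\equiv0$. Lemmas \ref{sturm} and \ref{mass} give $m_{+\infty}(u)\leq m_{-\infty}(u)\leq N$. By Theorem \ref{limits}, $j=m_{+\infty}(u)$, while $k$ is $m_{-\infty}(u)$ or $N+1$. So $j\leq k$. Suppose that $j=k$. Then $j\leq N$ and $z(u(t))=2j$ for all $t$.

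Let $a\notin\frac\pi j\Z$. For any $\gamma\in\B$, the value $\xi_{j,\gamma}(t,x)$ is an odd, strictly increasing function of $\sin jx$. Hence $R_a\xi_{j,\gamma}(t)$ vanishes exactly where
\[
\sin j(a+x)+\sin j(a-x)=2\sin ja\,\cos jx
\]
does, and so it has $2j$ zeros. At both $-\infty$ and $+\infty$, the function $R_au$ has limits of the form $\pm R_a\xi_{j,\gamma}$. By Lemma \ref{stable} and monotonicity, $z(R_au(t))=2j$ for all $t$. So $R_au$ never has a multiple zero, and \eqref{key} shows that $u(t,a)$ never vanishes.

The $2j$ zeros of $u(t)$ are therefore the points of $\frac\pi j\Z$, for every $t$, and Lemma \ref{reflection} gives (E1). On $\R\times(0,\pi/j)$ the function $u$ has one sign, and $|u|-\xi_j\to0$ uniformly there as $|t|\to\infty$. So $u$ or $-u$ satisfies (E2), and $u=\xi_j^\pm$ by Theorem \ref{equilibria}.
\end{proof}

Let $W^u(\xi)(t)$ be the set of values $u(t)$ of global solutions with $\|u(s)-\xi(s)\|_{H^1_0}\to0$ as $s\to-\infty$. Theorem \ref{limits} gives
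\begin{equation}\label{union}
\mathscr{A}_\beta(t)=W^u(0)(t)\cup\bigcup_{j=1}^N\bigl(W^u(\xi_j^+)(t)\cup W^u(\xi_j^-)(t)\bigr).
\end{equation}
By Theorem \ref{order}, $W^u(\xi_1^\pm)(t)=\{\xi_1^\pm(t)\}$. For $1<\lambda\leq4$ we thus have
\[
\mathscr{A}_\beta(t)=W^u(0)(t)\cup\{\xi_1^+(t),\xi_1^-(t)\}.
\]
In this range, by Lemma \ref{mass} and Theorem \ref{limits}, each nonzero solution issuing from zero has one sign on $(0,\pi)$ and is asymptotic to the equilibrium $\xi_1^\pm$ of that sign. This is the description in \cite[Theorem 21]{BCV}. The remaining assertion there, that $W^u(0)$ is one-dimensional for $1<\lambda<4$, is the usual unstable manifold theorem at zero.

\section{Connections from zero to the non-autonomous equilibria}\label{sec:zero}

\begin{theorem}\label{zero}
For $1\leq j\leq N$ there are bounded global solutions $\zeta_j^\pm$, with the sign of $\pm\sin jx$ at all times, such that
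\[
\lim_{t\to-\infty}\|\zeta_j^\pm(t)\|_{C^1}=0,\qquad \lim_{t\to+\infty}\|\zeta_j^\pm(t)-\xi_j^\pm(t)\|_{C^1}=0.
\]
\end{theorem}

\begin{proof}
Let $\mu=\lambda-j^2$ and $\rho(t)=(\beta_2/\mu+e^{-2\mu t})^{-1/2}$. Then $\rho'=\mu\rho-\beta_2\rho^3$ and $\rho\leq\min\{M,e^{\mu t}\}$. The solution $v_s$ with $v_s(s)=\rho(s)\sin jx$ is odd about the points of $\frac\pi j\Z$. By (b), and since $e^{\mu t}\sin jx$ is a supersolution on $[0,\pi/j]$,
\[
\rho(t)\sin jx\leq v_s(t,x)\leq\min\{M,e^{\mu t}\},\qquad t\geq s,\quad 0\leq x\leq\pi/j.
\]
Along a sequence $s\to-\infty$ we obtain a global solution $\zeta_j^+$ with the same symmetries and bounds. It tends to zero as $t\to-\infty$, in $C^1$ by (c). It has the sign of $\sin jx$, so Theorem \ref{limits} gives $\zeta_j^+(t)-\xi_j^+(t)\to0$ as $t\to+\infty$. Take $\zeta_j^-=-\zeta_j^+$.
\end{proof}

\section{Final comments and open questions}\label{sec:final}

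Let $\Sigma\subset\B$ be closed and invariant under all shifts. The skew-product semiflow
\[
\Pi(t)(u_0,\gamma)=(T_\gamma(t,0)u_0,\theta_t\gamma)
\]
on $H^1_0(0,\pi)\times\Sigma$ has a global attractor $\mathbb{A}$, by (b) and (c). It consists of the pairs $(u(0),\gamma)$ with $u$ a bounded global solution for the coefficient $\gamma$. The attractor considered in \cite{BCV}, over the closure of $\{\theta_t\beta:t\geq0\}$, corresponds to $\Sigma=\mathcal{S}^{+\infty}(\beta)$. Put
\[
\mathbf{\Xi}_j^\pm=\{(\xi_{j,\gamma}^\pm(0),\gamma):\gamma\in\Sigma\}\quad(1\leq j\leq N),\qquad \mathbf{\Xi}_{N+1}=\{0\}\times\Sigma.
\]

\begin{corollary}\label{morse}
These $2N+1$ sets form a Morse decomposition of $\mathbb{A}$. That is, they are disjoint, compact, isolated invariant sets, and each global orbit in $\mathbb{A}$ either lies in one of them or goes from one of them to another of smaller index.
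\end{corollary}

\begin{proof}
Theorem \ref{equilibria} gives compactness and invariance, and the signs of the first components show that the sets are disjoint. The statement on orbits follows from Theorems \ref{limits} and \ref{order}, applied with each coefficient $\gamma\in\Sigma$. An orbit that stays close to one of the sets approaches that set in both directions of time, and hence lies in it. So the sets are isolated.
\end{proof}

This is the gradient structure of the skew-product attractor. A Lyapunov function can be obtained from it by the general construction in \cite{ACCL}.

Formula \eqref{union} is one of the two equalities in item (2) of \cite[Conjecture 31]{BCV}. We have not addressed the rest of that conjecture: the density of $W^u(0)(t)$ in $\mathscr{A}_\beta(t)$, the existence of connections from $\xi_k^\pm$ to $\xi_j^\pm$ for $j<k\leq N$, hyperbolicity, and transversality.

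\end{document}
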